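\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Ker}{{\mathrm{Ker}}}
\newcommand{\Coker}{{\mathrm{Coker}}}
\newcommand{\rank}{{\mathrm{rank}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\PSU}{{\mathrm{PSU}}}

\title[Fusion categories acting on noncommutative tori]{Realization of a
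unitary fusion category as symmetries of a simple noncommutative torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\cC$ be a unitary fusion category, and let $g$ be the greatest common
divisor of the dimensions of the rational representations of its fusion ring.
Then $\cC$ acts on some noncommutative torus if and only if $g$ is a power
of~$2$. In that case it acts outerly on simple noncommutative tori of every
sufficiently large dimension. As a consequence, $4 \cos^2 (\pi / n)$ is the
index of an inclusion of simple noncommutative tori exactly when $n$ is even
or the greatest common divisor of the numbers $p - 1$, for primes $p$
dividing~$n$, is a power of~$2$. The actions are built on inductive limits of
subhomogeneous algebras and transferred to the tori by classification.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

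Let $\cC$ be a unitary fusion category. An \emph{action} of $\cC$ on a unital
C*-algebra $A$ is a unitary tensor functor $F$ from $\cC$ to the category of
unital $A$-$A$ correspondences which are finitely generated and projective as
right modules. It is \emph{outer} if $F$ is fully faithful. Such actions
generalize actions of finite groups, and they encode inclusions of finite
index and finite depth. Every $\cC$ acts outerly on the hyperfinite
$\mathrm{II}_1$ factor~\cite{HY}, but on C*-algebras there are obstructions
coming from K-theory. See \cite{Iz}, \cite{EG} and~\cite{CHJ}.

For a real skew symmetric $d \times d$ matrix $\theta$, we write $A_{\theta}$
for the universal C*-algebra on $d$ unitaries which commute up to the scalars
$\exp (2 \pi i \theta_{j, k})$, and call it a noncommutative torus of
dimension~$d$. Evans and Jones~\cite{EJ} took up the problem of finding fusion
categories which act on these algebras. They constructed actions of the
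Haagerup-Izumi categories in dimension~$2$, of the even part of the $E_8$
subfactor in dimension~$3$, and of $\PSU (2)_{15}$ in dimension~$4$. Recently
Kitamura~\cite{Kt2} showed that finite quantum groups act outerly on all
classifiable simple C*-algebras, and so on all simple noncommutative tori. In
the corresponding categories all objects have integer dimension. To our
knowledge, no criterion was known for a general category.

We determine exactly which categories occur. Let $g (\cC)$ be the greatest
common divisor of the dimensions of the finite dimensional representations
over $\Q$ of the fusion ring of~$\cC$. We prove that $\cC$ acts on a
noncommutative torus if and only if $g (\cC)$ is a power of~$2$, and that the
torus may then be taken simple and the action outer (Theorem~\ref{T:Main}). In
particular, the answer depends only on the fusion rules. We also decide
whether $\cC$ acts on a given simple noncommutative torus, provided the kernel
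of the trace on its $K_0$-group is large enough (Theorem~\ref{T:Criterion}).

The plan is taken from Itz\'{a}-Ortiz and Phillips~\cite{IP}. To write
$A_{\theta}$ as a transformation group C*-algebra, they built a model which
visibly has that structure, and in which both the range and the kernel of the
trace on $K_0$ can be prescribed. They then compared it with Elliott's
computation for $A_{\theta}$ and applied classification. Two of their side
observations become central here: the range of the trace stays small when the
entries of $\theta$ lie in a quadratic field, and a model whose $K_0$-group
has rank different from a power of~$2$ cannot be a noncommutative torus.

Our model starts from an action on an AF algebra of the kind studied
in~\cite{CHJ}. Where \cite{EJ} uses circle algebras, we attach a block whose
K-theory is the kernel and cokernel of an arbitrary matrix over the fusion
ring. This gives modules which need not be projective, and so allows the rank
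to be adjusted. Prescribing K-theory by such blocks goes back to
Elliott~\cite{El1}, and obtaining simplicity from point evaluations to
Goodearl~\cite{Gd}. For actions with prescribed K-theory on purely infinite
algebras, see~\cite{Kt1}.

The model is constructed in Section~\ref{Sec:Constr}. In
Section~\ref{Sec:Rank} we match it with noncommutative tori. In
Section~\ref{Sec:Index} we find all indices less than~$4$ of inclusions of
simple noncommutative tori. The first value of the Jones series which does not
occur is $4 \cos^2 (\pi / 7)$.

\section{Construction of the actions}\label{Sec:Constr}

We may assume that $\cC$ is strict. Let $X_1 = \one, X_2, \ldots, X_r$
represent its simple objects. Let $R$ be the fusion ring, and let $R_+$ be the
set of classes of objects. Write $\dim \colon R \to \R$ for the
Frobenius-Perron dimension, and set $\cO = \dim (R)$. Modules are right
modules, and matrices act on $R^l$ from the left. The symbols $\Hom$ and
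$\End$ without a subscript refer to~$\cC$.

Call an object \emph{full} if it contains every $X_k$. If $W$ is full and
$T \neq 0$, then $T \otimes W$ is full, by Frobenius reciprocity. For full
$W$, taking ranges of projections identifies the ordered group
$K_0 (\End (W))$ with $(R, R_+)$. The map $w \mapsto 1_T \otimes w$ then
induces left multiplication by~$[T]$.

An action $F$ on $A$ makes $K_0 (A)$ an $R$-module, by
$[E] \cdot [X] = [E \otimes_A F (X)]$. If $p \in M_k (A)$ is a full
projection, conjugation by the equivalence bimodule transfers $F$ to
$p M_k (A) p$, preserving outerness and this module structure.

\begin{dfn}\label{D:Adm}
A C*-algebra is \emph{admissible} if it is unital, simple, separable, and
infinite dimensional, has finite nuclear dimension, satisfies the Universal
Coefficient Theorem, and has a unique tracial state. This state is always
called~$\tau$.
\end{dfn}

If $A$ is admissible, so is $p M_k (A) p$ for every nonzero projection~$p$.
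We use classification in the following form.

\begin{thm}\label{T:Class}
Let $A$ and $A'$ be admissible.
\begin{enumerate}
\item\label{Class1}
A nonzero element $u \in K_0 (A)$ is the class of a projection over $A$ if and
only if $\tau_* (u) > 0$.
\item\label{Class2}
If $K_1 (A) \cong K_1 (A')$, and there is a group isomorphism
$K_0 (A) \to K_0 (A')$ preserving $[1]$ and $\tau_*$, then $A \cong A'$.
\end{enumerate}
\end{thm}

\begin{proof}
The algebra $A$ absorbs the Jiang-Su algebra by~\cite{Wi}, so (\ref{Class1})
follows from~\cite{Ro}. Given this, (\ref{Class2}) is the case of a unique
tracial state in the classification theorem of \cite{GLN}, \cite{EGLN},
and~\cite{TWW}.
\end{proof}

Our actions come from module categories in the usual way (compare~\cite{CHJ}).
The following strict version is convenient for direct limits.

\begin{dfn}\label{D:CCat}
A \emph{$\cC$-category} is a C*-category $\cA$ with the same objects as $\cC$,
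together with a *-functor $\cC \to \cA$ which is the identity on objects, and
*-functors $x \mapsto x \otimes 1_Y$ on $\cA$ extending those on~$\cC$. We
require
\[
x \otimes 1_{\one} = x, \qquad
(x \otimes 1_Y) \otimes 1_{Z} = x \otimes 1_{Y \otimes Z}, \qquad
(1_{X'} \otimes f) (x \otimes 1_Y) = (x \otimes 1_{Y'}) (1_X \otimes f)
\]
for $x \in \cA (X, X')$ and $f \in \Hom (Y, Y')$.
\end{dfn}

\begin{lem}\label{L:Action}
Let $\cA$ be a $\cC$-category, and set $A = \cA (\one, \one)$. Suppose that
for every object $X$ there are finitely many $\xi_i \in \cA (\one, X)$ with
$\sum_i \xi_i \xi_i^* = 1_X$. Then $F (X) = \cA (\one, X)$, with
$x \cdot \xi \cdot y = (x \otimes 1_X) \xi y$ and
$\langle \xi, \eta \rangle = \xi^* \eta$, defines an action of $\cC$ on~$A$.
The action is outer if $A$ is simple and $F (X_k)$ has no nonzero central
vector for $k \geq 2$.
\end{lem}

\begin{proof}
The $\xi_i$ form a finite frame, so $F (X)$ is finitely generated and
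projective. Morphisms of $\cC$ act by composition. The formula
$\xi \otimes \eta \mapsto (\xi \otimes 1_Y) \eta$ defines a bimodule map
$F (X) \otimes_A F (Y) \to F (X \otimes Y)$ which preserves inner products. It
is surjective, since
$\zeta = \sum_i (\xi_i \otimes 1_Y) (\xi_i^* \otimes 1_Y) \zeta$ for
$\zeta \in F (X \otimes Y)$. Naturality and associativity are the identities
in Definition~\ref{D:CCat}.

By Frobenius reciprocity and semisimplicity, $F$ is fully faithful as soon as
it is bijective on each $\Hom (\one, X_k)$. Bimodule maps $A \to F (X_k)$
correspond to central vectors. This gives the last statement.
\end{proof}

The next lemma supplies the range of the trace. It is a version over $R$ of
the theorem of Effros, Handelman, and Shen, and we deduce it from theirs.

\begin{lem}\label{L:Shen}
Let $t_1, \ldots, t_m \in \R$, and suppose that $\sum_j t_j \cO$ is dense
in~$\R$. Let $H = R^m$, with standard basis $\beta_1, \ldots, \beta_m$. Define
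\[
\omega \Big( \sum_j \beta_j u_j \Big) = \sum_j t_j \dim (u_j)
\qquad \text{and} \qquad
H_+ = \{ 0 \} \cup \{ h \in H \colon \omega (h) > 0 \}.
\]
Let $y \in R_+$. Then $(H, H_+)$ is isomorphic, as an ordered $R$-module, to
the direct limit of a sequence $(R^{l_n}, R_+^{l_n})$, with $l_n \geq 2$, whose
connecting matrices $T_n$ have all their entries in $y + R_+$.
\end{lem}

\begin{proof}
We claim that for every finite set $E \subset H_+ \setminus \{ 0 \}$ and every
integer $K > 0$ there are $l \geq 2$ and $R$-linear maps
$\sigma \colon H \to R^l$ and $\psi \colon R^l \to H$ such that:
\begin{itemize}
\item
$\psi \circ \sigma = \id_H$.
\item
$\psi$ sends the standard basis into $H_+ \setminus \{ 0 \}$.
\item
For $h \in E$, every coordinate of $\sigma (h)$ lies in
$K \sum_k [X_k] + R_+$.
\end{itemize}

Set $\rho = \sum_k \dim (X_k) [X_k] \in \R \otimes R$ and
$\Delta = \sum_k \dim (X_k)^2$. Then $\rho u = \dim (u) \rho$ for $u \in R$.
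Make $H \otimes_{\Z} R$ a module through the second factor, and let
$\mu \colon H \otimes_{\Z} R \to H$ be multiplication. For $k \geq 2$, use
density to choose $h_{j, k} \in H$ with $\omega (h_{j, k})$ close to
$t_j \dim (X_k) / \Delta$. Set
\[
h_{j, 1} = \beta_j - \sum_{k \geq 2} h_{j, k} [X_k].
\]
Then $\omega (h_{j, 1})$ is close to $t_j / \Delta$. Define an $R$-linear map
$s \colon H \to H \otimes_{\Z} R$ by
$s (\beta_j) = \sum_k h_{j, k} \otimes [X_k]$. It satisfies
$\mu \circ s = \id_H$. The $R$-linear maps $(\omega \otimes \id) \circ s$ and
$h \mapsto \omega (h) \rho / \Delta$ are as close as we like on the basis, and
hence on~$E$. Writing $s (h) = \sum_k s_k (h) \otimes [X_k]$, we can therefore
arrange that $\omega (s_k (h)) > 0$ for all $h \in E$ and all~$k$.

Since $\omega$ has dense range, $H$ is a simple noncyclic dimension group. By
\cite{EHS} and telescoping, it is the direct limit of a sequence of simplicial
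groups $\Z^l$ in which all entries of the connecting matrices are at
least~$2$. The canonical maps $\psi_0 \colon \Z^l \to H$ send the standard
basis into $H_+ \setminus \{ 0 \}$. As $H$ is a finitely generated free abelian
group, at some stage $\psi_0$ has a right inverse $\sigma_0$. In particular
$l \geq 2$. After moving to a later stage, the vectors $\sigma_0 (s_k (h))$,
for $h \in E$, are nonzero and positive. After moving further, all their
coordinates are at least~$K$. Now $\sigma = (\sigma_0 \otimes \id) \circ s$ and
$\psi = \mu \circ (\psi_0 \otimes \id)$ are as claimed.

Fix $K$ with $K \sum_k [X_k] \in y + R_+$, and enumerate
$H_+ \setminus \{ 0 \}$. Use the claim to choose $\sigma_n$ and $\psi_n$
inductively, with $E$ containing the $n$th element of the enumeration and, for
$n > 1$, the image under $\psi_{n - 1}$ of the standard basis. The matrix
$T_n = \sigma_{n + 1} \circ \psi_n$ has entries in $y + R_+$, and
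$\psi_{n + 1} \circ T_n = \psi_n$. So the $\psi_n$ define a positive surjective
map from the direct limit to~$H$. It is injective because
$\Ker (\psi_n) \subset \Ker (T_n)$. Its inverse is positive because each
$h \in H_+$ has $\sigma_n (h) \in R_+^{l_n}$ for some~$n$.
\end{proof}

We now describe the block which carries the rest of the K-theory.

\begin{dfn}\label{D:Block}
Let $P$ be a $b \times a$ matrix over $R$, with $a, b \geq 1$. Choose nonzero
objects $P^0_{j, i}$ and $P^1_{j, i}$ with
$P_{j, i} = [P^0_{j, i}] - [P^1_{j, i}]$. Set
\[
Q_j = \bigoplus_{i = 1}^a \big( P^0_{j, i} \oplus P^1_{j, i} \big)
\qquad \text{and} \qquad
Q = \one^{\oplus a} \oplus Q_1 \oplus \cdots \oplus Q_b,
\]
and let $e^{\varepsilon}_{j, i} \in \End (Q_j)$ be the projection onto
$P^{\varepsilon}_{j, i}$. For objects $W$ and $W'$, let $\cJ (W, W')$ be the
space of functions $[0, 1] \to \Hom (Q \otimes W, \, Q \otimes W')$ of the form
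\[
t \mapsto c_1 \oplus \cdots \oplus c_a
   \oplus \zeta_1 (t) \oplus \cdots \oplus \zeta_b (t),
\]
where $c_i \in \Hom (W, W')$, the functions
$\zeta_j \colon [0, 1] \to \Hom (Q_j \otimes W, \, Q_j \otimes W')$ are
continuous, and
\[
\zeta_j (\varepsilon) = \sum_{i = 1}^a e^{\varepsilon}_{j, i} \otimes c_i
\qquad \text{for $\varepsilon = 0, 1$.}
\]
Let $\cD (W, W')$ be the space of functions
$x \colon [0, 1]^2 \to \Hom (Q \otimes W, \, Q \otimes W')$ of the form
\[
x (s, t) = 1_Q \otimes w + \kappa (s) (t),
\]
with $w \in \Hom (W, W')$ and $\kappa \in C_0 ((0, 1), \, \cJ (W, W'))$. The
morphism $w$ is determined by $x (0, 0)$, and we call it $\pi (x)$.
\end{dfn}

The conditions defining $\cJ$ are preserved by composition, by adjoints, by
composition with the constants $1_Q \otimes w$, and by tensoring on the right
with $1_Y$. So $\cD$ is a $\cC$-category under pointwise operations, in which
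$w \in \Hom (W, W')$ is identified with the constant function $1_Q \otimes w$.
The maps $\pi$ and $x \mapsto x (z)$, for $z \in [0, 1]^2$, are *-functors from
$\cD$ to $\cC$ which commute with tensoring on the right. Put
\[
I (W) = C_0 ((0, 1), \, \cJ (W, W)).
\]
Then $\cD (W, W)$ is a split extension of $\End (W)$ by $I (W)$.

\begin{lem}\label{L:Block}
Let $W$ be full.
\begin{enumerate}
\item\label{Block1}
$K_0 (I (W)) \cong \Coker (P)$ and $K_1 (I (W)) \cong \Ker (P)$.
\item\label{Block2}
If $v \in \Hom (W, W')$ is an isometry, then $x \mapsto v x v^*$ induces an
isomorphism $K_* (I (W)) \to K_* (I (W'))$.
\item\label{Block3}
Evaluation at any point of $[0, 1]^2$ is null homotopic on $I (W)$.
\item\label{Block4}
$\cD (W, W)$ is of type~I and has nuclear dimension at most~$5$.
\end{enumerate}
\end{lem}

\begin{proof}
There is an exact sequence
\[
0 \longrightarrow
\bigoplus_{j = 1}^b C_0 \big( (0, 1), \, \End (Q_j \otimes W) \big)
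\longrightarrow \cJ (W, W) \longrightarrow \End (W)^{\oplus a}
\longrightarrow 0.
\]
Each $Q_j \otimes W$ is full. So the exponential map goes from $R^a$ to $R^b$.
Up to sign, it is the difference of the maps induced by the two endpoint
conditions, which is~$P$. Hence $K_0 (\cJ (W, W)) \cong \Ker (P)$ and
$K_1 (\cJ (W, W)) \cong \Coker (P)$. Suspending gives~(\ref{Block1}).
Conjugation by $v$ induces the identity on $R^a$ and on $R^b$, so
(\ref{Block2}) follows from the Five Lemma. For~(\ref{Block3}), move the first
coordinate of the point to~$0$. Finally, $\cD (W, W)$ has a composition series
whose three subquotients are finite sums of matrix algebras over
$C_0 ((0, 1)^2)$, $C_0 ((0, 1))$, and $\mathbb{C}$. So (\ref{Block4}) follows
from the estimate for extensions in~\cite{WZ}.
\end{proof}

\begin{thm}\label{T:Model}
Let $t_1, \ldots, t_m$, $H$, and $\omega$ be as in Lemma~\ref{L:Shen}, and let
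$P$ be a $b \times a$ matrix over $R$, with $a, b \geq 1$. Then there is an
admissible C*-algebra $A$ with the following properties:
\begin{itemize}
\item
$\cC$ acts outerly on $A$.
\item
There is a group isomorphism $K_0 (A) \cong H \oplus \Coker (P)$ which is
$R$-linear on $H$, and which identifies $\tau_*$ with a positive multiple of
$\omega \oplus 0$.
\item
There is a group isomorphism $K_1 (A) \cong \Ker (P)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $Q$ and $\cD$ be as in Definition~\ref{D:Block}. Apply Lemma~\ref{L:Shen}
with $y = 1 + [Q]$. Represent the entries of $T_n$ by objects $T_{n, j, i}$,
with
\[
T_{n, 1, 1} = \one \oplus Q \oplus T_n'.
\]
Choose full objects $W_{1, 1}, \ldots, W_{1, l_1}$, and set
$W_{n + 1, j} = \bigoplus_{i} T_{n, j, i} \otimes W_{n, i}$. All these objects
are full. Define a $\cC$-category $\cA_n$ by
\[
\cA_n (X, X') = \cD (W_{n, 1} \otimes X, \, W_{n, 1} \otimes X') \oplus
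  \bigoplus_{i = 2}^{l_n} \Hom (W_{n, i} \otimes X, \, W_{n, i} \otimes X'),
\]
where $f \in \Hom (X, X')$ is sent to $(1_{W_{n, i}} \otimes f)_i$.

Fix a dense sequence $z_1, z_2, \ldots$ in $[0, 1]^2$. For
$x = (x_1, \ldots, x_{l_n}) \in \cA_n (X, X')$, put $w_1 = \pi (x_1)$ and
$w_i = x_i$ for $i \geq 2$. Define $\varphi_n (x) \in \cA_{n + 1} (X, X')$ by
\begin{align*}
\varphi_n (x)_1 & = x_1 \oplus x_1 (z_n) \oplus (1_{T_n'} \otimes w_1)
     \oplus \bigoplus_{i \geq 2} (1_{T_{n, 1, i}} \otimes w_i), \\
\varphi_n (x)_j & = \bigoplus_{i \geq 1} (1_{T_{n, j, i}} \otimes w_i)
     \qquad \text{for $j \geq 2$.}
\end{align*}
In the first line, every term except $x_1$ is a morphism of $\cC$, regarded as
a constant morphism of~$\cD$. A sum $\bigoplus_{\alpha} y_{\alpha}$ means
$\sum_{\alpha} (v_{\alpha} \otimes 1_{X'}) y_{\alpha}
(v_{\alpha}^* \otimes 1_X)$, where the $v_{\alpha}$ are fixed isometries
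embedding the summands of $W_{n + 1, j}$. Thus $\varphi_n$ is an injective
*-functor which commutes with tensoring on the right and with the functors
from~$\cC$. The completed direct limit $\cA$ is therefore a $\cC$-category.

Set $A_n = \cA_n (\one, \one)$ and $A = \cA (\one, \one)$. Since
$W_{1, i} \otimes X$ embeds in a direct sum of copies of $W_{1, i}$, the
hypothesis of Lemma~\ref{L:Action} holds already in $\cA_1$. We obtain an
action $F$ on~$A$. By Lemma~\ref{L:Block}(\ref{Block4}), the separable unital
algebra $A$ has finite nuclear dimension and satisfies the Universal
Coefficient Theorem. It has a tracial state, because each $A_n$ has one.

Set $B_n = \bigoplus_i \End (W_{n, i}) \subset A_n$ and $I_n = I (W_{n, 1})$.
Then $\varphi_n (B_n) \subset B_{n + 1}$, and the induced map on $K_0$
is~$T_n$. So $B = \varinjlim B_n$ is a unital AF subalgebra of $A$ whose
ordered $K_0$-group is~$H$. In particular, $B$ is simple and infinite
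dimensional, and its unique tracial state induces a positive multiple
of~$\omega$.

We claim that $A$ is simple. A nonzero closed ideal contains a nonzero element
$x$ of some $A_n$. If $x_1 = 0$, then $x \in B$. Otherwise, choose $k \geq n$
with $x_1 (z_k) \neq 0$. The image of $x$ in $A_k$ has $x_1$ as a direct
summand of its first component. Hence, when its image in $A_{k + 1}$ is
compressed to the summand $Q \otimes W_{k, 1}$ of $W_{k + 1, 1}$, the result is
a nonzero element of $B_{k + 1}$. In either case the ideal meets $B$
nontrivially. So it contains~$1$.

Next, let $\tau$ be any tracial state on $A$, and fix~$n$. For $k \geq n$, the
summands $\one \subset T_{j, 1, 1}$, for $n \leq j < k$, embed $W_{n, 1}$ in
$W_{k, 1}$. Let $e_k \in B_k$ be the projection onto this copy of $W_{n, 1}$.
Since $Q$ also contains $\one$, the projection $\varphi_k (e_k)$ dominates two
orthogonal projections equivalent to $e_{k + 1}$. Therefore
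$\tau (e_k) \leq 2^{n - k}$. By induction on $k$, the image in $A_k$ of
$x \in A_n$ has the form $x' + x''$, where $x' \in e_k A_k e_k$ is a copy of
$x_1$ and $x'' \in (1 - e_k) B_k (1 - e_k)$. Thus
\[
| \tau (x) - \tau (x'') | \leq 2^{n - k} \| x \|.
\]
So $\tau$ is determined by its restriction to $B$, and is unique. We have shown
that $A$ is admissible.

We compute the K-theory. The split extension gives
$K_* (A_n) = K_* (B_n) \oplus K_* (I_n)$. On $I_n$, the map $\varphi_n$ is the
orthogonal sum of the corner embedding $I_n \to I_{n + 1}$ and evaluation
at~$z_n$. By Lemma~\ref{L:Block}, the first induces an isomorphism on K-theory
and the second induces zero. It follows that
\[
K_0 (A) \cong H \oplus \Coker (P)
\qquad \text{and} \qquad
K_1 (A) \cong \Ker (P).
\]
Write an element of $K_0 (I_n)$ as a difference of classes of projections in
$M_N (A_n)$ supported in the first component. Its image in $K_0 (A_k)$ is its
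image under the corner embedding, and so is a difference of classes of
projections in $M_N (e_k A_k e_k)$. Its trace therefore has absolute value at
most $2^{n - k} N$ for every $k \geq n$. Thus $\tau_*$ vanishes on
$\Coker (P)$. For a projection $p \in B_n$, we have
$p A \otimes_A F (X) \cong (p \otimes 1_X) \cA (\one, X)$, and the components
of $p \otimes 1_X$ have as ranges the ranges of the components of $p$ tensored
with~$X$. So the inclusion of $H$ in $K_0 (A)$ is $R$-linear.

It remains to prove outerness. Let $X \not\cong \one$ be simple, and let
$\xi \in F (X)$ be central. Then $\xi^* \xi$ is in the center of $A$, so is a
scalar. Given $\varepsilon > 0$, choose $n$ and $\eta \in \cA_n (\one, X)$ with
$\| \xi - \eta \| < \varepsilon$. Choose an isometry
$v \in \Hom (\one, W_{n, 2})$, and set $p = (0, v v^*, 0, \ldots, 0) \in A_n$.
Since $(v^* \otimes 1_X) \eta_2 v \in \Hom (\one, X) = 0$, we have
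$(p \otimes 1_X) \eta p = 0$. Since $p \neq 0$, we get
\[
\| \xi \| = \| \xi p \| = \| (p \otimes 1_X) \xi p \| < \varepsilon.
\]
So $\xi = 0$, and Lemma~\ref{L:Action} applies.
\end{proof}

\section{The rank of the K-theory}\label{Sec:Rank}

In this section we choose the matrix $P$ so that the model has the K-theory of
a noncommutative torus.

\begin{dfn}\label{D:g}
An \emph{$R$-lattice} is an $R$-module which is finitely generated and free as
an abelian group. Let $g (\cC)$ be the greatest common divisor of the ranks of
all $R$-lattices.
\end{dfn}

Every finite dimensional representation of $R$ over $\Q$ is spanned by an
$R$-lattice, so this agrees with the definition in the introduction. Taking the
lattices $R$ and $\cO$, we see that $g (\cC)$ divides both $r$ and the degree
of the number field $\Q \cO$.

The following obstructions are standard; compare \cite{CHJ} and~\cite{EJ}.

\begin{lem}\label{L:Nec}
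Suppose $\cC$ acts on a unital C*-algebra $A$ with $K_0 (A) \cong \Z^N$. Then
$g (\cC)$ divides~$N$. If $A$ is admissible, then $\tau_* (K_0 (A))$ is
invariant under multiplication by~$\cO$.
\end{lem}

\begin{proof}
The first statement holds because $K_0 (A)$ is an $R$-lattice. For the second,
$u \mapsto \tau_* (u \cdot [X])$ is a positive functional on $K_0 (A)$. By
Theorem~\ref{T:Class}(\ref{Class1}), it equals $\chi (X) \tau_*$ for some
$\chi (X) \geq 0$. Then $\chi$ is a character of $R$ which is nonnegative on
$R_+$. The only such character is $\dim$, by Proposition~3.3.6
of~\cite{EGNO}.
\end{proof}

\begin{lem}\label{L:Matrix}
There is a constant $c (\cC)$ with the following property. Whenever $m \geq 1$,
$N \geq m r + c (\cC)$, and $g (\cC)$ divides $N$, there is a matrix $P$ over
$R$ such that, as groups,
\[
\Coker (P) \cong \Z^{N - m r}
\qquad \text{and} \qquad
\Ker (P) \cong \Z^N.
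\]
\end{lem}

\begin{proof}
The ranks of $R$-lattices are closed under addition. So their residues modulo
$r$ form a subgroup of $\Z / r \Z$, namely the one generated by $g (\cC)$. For
each residue in this subgroup, choose a lattice $M$ with rank in that class.
Since $R$ is finitely generated over $\Z$, we can write $M = \Coker (P_0)$ for
a $b_0 \times a_0$ matrix $P_0$. Let $c (\cC)$ be the largest of the finitely
many numbers $\rank (M) + (a_0 + 1) r$.

Given $m$ and $N$, take the lattice $M$ with $\rank (M) \equiv N \pmod{r}$.
Then $N = m r + \rank (M) + s r$ for an integer $s > a_0$. Set $b = b_0 + s$
and $a = b + m$, and enlarge $P_0$ to a $b \times a$ matrix $P$ by adding zero
rows and columns. Then $\Coker (P) = M \oplus R^s$ is a free abelian group of
rank $N - m r$. The group $\Ker (P) \subset R^a$ is free of rank
$(a - b) r + (N - m r) = N$.
\end{proof}

\begin{thm}\label{T:Criterion}
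Let $A$ be admissible, with $K_0 (A) \cong K_1 (A) \cong \Z^N$. Suppose that
$G = \tau_* (K_0 (A))$ is not cyclic, and that
$N \geq r \cdot \rank (G) + c (\cC)$. Then the following are equivalent:
\begin{enumerate}
\item\label{Cr1}
$\cC$ acts on $A$.
\item\label{Cr2}
$\cC$ acts outerly on $A$.
\item\label{Cr3}
$g (\cC)$ divides $N$, and $\dim (X) G \subset G$ for every object $X$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{L:Nec}, we need only show that (\ref{Cr3}) implies~(\ref{Cr2}).
Let $t_1, \ldots, t_m$ be a basis of the group~$G$. Then
$\sum_j t_j \cO = G$, which is dense. Let $P$ be as in Lemma~\ref{L:Matrix},
and let $A'$ be the algebra given by Theorem~\ref{T:Model}. Both of its
K-groups are isomorphic to $\Z^N$.

The maps $\tau_* \colon K_0 (A) \to G$ and
$\omega \oplus 0 \colon K_0 (A') \to G$ are surjections from $\Z^N$ to a free
abelian group. Both split, and their kernels are free of the same rank. So
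there is an isomorphism $\Phi \colon K_0 (A) \to K_0 (A')$ with
$(\omega \oplus 0) \circ \Phi = \tau_*$. By
Theorem~\ref{T:Class}(\ref{Class1}), we have $\Phi ([1]) = [p]$ for a
projection $p \in M_k (A')$. The tracial state of $p M_k (A') p$ induces
$\omega \oplus 0$. Hence $A \cong p M_k (A') p$ by
Theorem~\ref{T:Class}(\ref{Class2}), and the outer action on $A'$ transfers
to~$A$.
\end{proof}

Here is what we need to know about noncommutative tori. The matrix $\theta$ is
\emph{nondegenerate} if the only $x \in \Q^d$ with $\theta x \in \Q^d$ is
$x = 0$.

\begin{thm}[Elliott, Phillips]\label{T:Tori}
Let $\theta$ be a real skew symmetric $d \times d$ matrix.
\begin{enumerate}
\item\label{Tori1}
$K_0 (A_{\theta}) \cong K_1 (A_{\theta}) \cong \Z^{2^{d - 1}}$, and $\Z [1]$ is
a direct summand of $K_0 (A_{\theta})$.
\item\label{Tori2}
For every tracial state $\tau$, the group $\tau_* (K_0 (A_{\theta}))$ is
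generated by $1$ and the Pfaffians of the principal submatrices of $\theta$ of
even size.
\item\label{Tori3}
$A_{\theta}$ is simple if and only if $\theta$ is nondegenerate. It is then an
AT algebra with a unique tracial state, and so is admissible.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (\ref{Tori1}) and~(\ref{Tori2}) are in~\cite{El0}; for the statement
about $[1]$, see also~\cite{IP}. Part~(\ref{Tori3}) is in~\cite{Ph}.
\end{proof}

The range of the trace on a simple noncommutative torus contains an irrational
number, so it is never cyclic. To apply Theorem~\ref{T:Criterion}, we need tori
of large dimension for which this range is small. The next lemma extends the
quadratic example of~\cite{IP}.

\begin{lem}\label{L:Theta}
Let $G \subset \R$ be a finitely generated subgroup containing~$1$, and suppose
that $\lambda G \subset G$ for some irrational~$\lambda$. Let $d$ be even, with
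$d \geq \rank (G) + 2$. Then there is a nondegenerate skew symmetric
$d \times d$ matrix $\theta$, with entries in $G$, such that
$\tau_* (K_0 (A_{\theta})) = G$.
\end{lem}

\begin{proof}
Choose $g_3, \ldots, g_d$ which generate~$G$. Set
$\theta_{2 l - 1, \, 2 l} = \lambda$ for $1 \leq l \leq d / 2$ and
$\theta_{1, j} = g_j$ for $j \geq 3$. Let all other entries above the diagonal
be zero.

Suppose that $x$ and $\theta x$ are in $\Q^d$. The second coordinate of
$\theta x$ is $- \lambda x_1$, so $x_1 = 0$. Coordinates $3$ through $d$ then
give $x_3 = \cdots = x_d = 0$, and the first coordinate gives $x_2 = 0$. Thus
$\theta$ is nondegenerate.

By Theorem~\ref{T:Tori}(\ref{Tori2}), the range of the trace contains the
entries of $\theta$, so it contains~$G$. A monomial in the Pfaffian of a
principal submatrix has at most one factor involving the index~$1$, and its
other factors are $0$ or~$\lambda$. So all these Pfaffians lie in~$G$.
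\end{proof}

\begin{thm}\label{T:Main}
For a unitary fusion category $\cC$, the following are equivalent:
\begin{enumerate}
\item\label{Main1}
$\cC$ acts on some noncommutative torus.
\item\label{Main2}
For every sufficiently large $d$, there is a simple noncommutative torus of
dimension $d$ on which $\cC$ acts outerly.
\item\label{Main3}
$g (\cC)$ is a power of~$2$. (This includes $g (\cC) = 1$.)
\end{enumerate}
\end{thm}

\begin{proof}
That (\ref{Main2}) implies (\ref{Main1}) is clear, and (\ref{Main1}) implies
(\ref{Main3}) by Lemma~\ref{L:Nec} and Theorem~\ref{T:Tori}(\ref{Tori1}).

Assume~(\ref{Main3}). Let $G$ be the ring $\cO [\sqrt{2}, \sqrt{3}]$, which is
finitely generated as a group. For large even $d$, Lemma~\ref{L:Theta} gives a
nondegenerate $\theta$ with $\tau_* (K_0 (A_{\theta})) = G$. For large odd $d$,
take the direct sum of such a matrix of size $d - 3$ and the nondegenerate
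matrix
\[
\left( \begin{array}{ccc}
0 & \sqrt{2} & \sqrt{3} \\
- \sqrt{2} & 0 & 0 \\
- \sqrt{3} & 0 & 0
\end{array} \right).
\]
The sum is nondegenerate, and the range of the trace is still $G$ because $G$
is a ring. For large $d$, the number $2^{d - 1}$ is divisible by $g (\cC)$ and
exceeds $r \cdot \rank (G) + c (\cC)$. Theorem~\ref{T:Criterion} now
gives~(\ref{Main2}).
\end{proof}

\begin{cor}\label{C:Easy}
Suppose that the rank of $\cC$, or the degree of the field generated by the
dimensions of its objects, is a power of~$2$. Then $\cC$ acts outerly on a
simple noncommutative torus.
\end{cor}

\begin{proof}
Both numbers are multiples of $g (\cC)$.
\end{proof}

This covers all weakly integral categories, in particular the pointed ones with
arbitrary associator. It also covers the even parts of the Asaeda-Haagerup
subfactor, and the even part of rank~$8$ of the extended Haagerup subfactor.

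\begin{exa}\label{E:Fermat}
Let $p \geq 5$ be prime. The fusion ring of $\PSU (2)_{p - 2}$ is
$\Z [2 \cos (2 \pi / p)]$, so $g (\cC) = (p - 1) / 2$. This category therefore
acts on a noncommutative torus if and only if $p$ is a Fermat prime.
\end{exa}

For some categories, the lower bound on $N$ in Theorem~\ref{T:Criterion} can be
dropped.

\begin{prp}\label{P:PID}
Suppose that $\dim$ is injective on $R$ and that $R$ is a principal ideal
domain. Then $\cC$ acts on a given simple noncommutative torus $A_{\theta}$ of
dimension $d$ if and only if $r$ divides $2^{d - 1}$ and
$\tau_* (K_0 (A_{\theta}))$ is invariant under multiplication by~$\cO$. The
action can then be chosen outer.
\end{prp}

\begin{proof}
All $R$-lattices are free, so $g (\cC) = r$, and the conditions are necessary
by Lemma~\ref{L:Nec}. Conversely, let $t_1, \ldots, t_m$ be a basis over $\cO$
of the range of the trace. Then $2^{d - 1} = (m + s) r$ with $s \geq 0$. Let
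$P$ be the $(s + 1) \times (s + m + 1)$ matrix with one entry equal to $1$ and
all others zero. Then $\Coker (P) = R^s$ and $\Ker (P) = R^{m + s}$. The proof
of Theorem~\ref{T:Criterion} goes through with these choices.
\end{proof}

For instance, the Fibonacci category acts on a simple noncommutative torus
exactly when the range of the trace is invariant under multiplication by the
golden ratio.

The algebras constructed in~\cite{IP} have K-groups of any sufficiently large
rank, and for them the obstruction disappears.

\begin{cor}\label{C:Denjoy}
Every unitary fusion category acts outerly on the transformation group
C*-algebra of some minimal time $t$ map of the suspension flow of a Denjoy
minimal system.
\end{cor}

\begin{proof}
Let $G = \cO [\sqrt{2}, \sqrt{3}]$, let $N$ be a large multiple of $r$, and
choose a surjection $\Z^N \to G$ sending the first basis vector to~$1$. Since
$\rank (G) \geq 3$, the existence theorem of~\cite{IP} gives a minimal uniquely
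ergodic map of the stated kind whose C*-algebra has both K-groups equal to
$\Z^N$, with the trace inducing this surjection. The space is one dimensional,
so the algebra is admissible by~\cite{TW}. Apply Theorem~\ref{T:Criterion}.
\end{proof}

\section{The case of index less than four}\label{Sec:Index}

We now turn to inclusions, with index understood in the sense of
Watatani~\cite{Wt}. An action on $B$ gives inclusions
$B \subset \End_B (F (X))$. The larger algebra is Morita equivalent to $B$. To
make it a noncommutative torus as well, we must keep track of the class of the
identity.

\begin{lem}\label{L:Recog}
Let $G$ and $d$ be as in Lemma~\ref{L:Theta}. Let $A$ be admissible, with
$K_0 (A) \cong K_1 (A) \cong \Z^{2^{d - 1}}$ and $\tau_* (K_0 (A)) = G$.
Suppose that $\Z [1]$ is a direct summand of $K_0 (A)$. Then $A$ is isomorphic
to a simple noncommutative torus of dimension~$d$.
\end{lem}

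\begin{proof}
Let $\theta$ be as in Lemma~\ref{L:Theta}. Identify both $K_0 (A)$ and
$K_0 (A_{\theta})$ with $G \oplus L$, so that $\tau_*$ is the first projection.
Here $L$ is free of rank $2^{d - 1} - \rank (G) \geq 2$. The classes of the
identities are $(1, \kappa)$ and $(1, \kappa')$ for some
$\kappa, \kappa' \in L$.

Let $n$ be the largest integer with $1 / n \in G$. Neither class is divisible
by a prime, so $\kappa$ and $\kappa'$ both have order $n$ in $L / n L$. Since
$\rank (L) \geq 2$, the group ${\mathrm{SL}} (L)$ is transitive on the elements
of order $n$ in $L / n L$. Choose $U \in {\mathrm{SL}} (L)$ with
$\kappa' - U \kappa \in n L$. As $1 / n$ belongs to a basis of $G$, there is a
homomorphism $h \colon G \to L$ with $h (1) = \kappa' - U \kappa$. The
automorphism $(t, x) \mapsto (t, \, U x + h (t))$ preserves $\tau_*$ and sends
$(1, \kappa)$ to $(1, \kappa')$. So $A \cong A_{\theta}$ by
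Theorem~\ref{T:Class}(\ref{Class2}).
\end{proof}

\begin{prp}\label{P:Incl}
Suppose that $g (\cC)$ is a power of~$2$, and let $X$ be a simple object
of~$\cC$. For every sufficiently large even $d$, there is a unital irreducible
inclusion of simple noncommutative tori of dimension $d$ which has a
conditional expectation of index $\dim (X)^2$.
\end{prp}

\begin{proof}
Set $m = 2$, $t_1 = 1$, $t_2 = \sqrt{2}$, and $G = \cO + \sqrt{2} \, \cO$. Let
$P$ be given by Lemma~\ref{L:Matrix} for $N = 2^{d - 1}$, and let $A$ be the
algebra of Theorem~\ref{T:Model}. Choose a projection $p \in M_k (A)$ whose
class is $\beta_1 \in H$. Let $F$ be the transferred outer action on
$B = p M_k (A) p$, and set $B' = \End_B (F (X))$, the algebra of right module
endomorphisms. The left action embeds $B$ unitally in $B'$, and the relative
commutant is $\End (X) = \mathbb{C}$. A standard solution of the conjugate
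equations for $X$ gives a conditional expectation $B' \to B$ of index
$\dim (X)^2$; see~\cite{KPW}.

The algebra $B'$ is the corner of a matrix algebra over $A$ given by a
projection of class $\beta_1 [X]$. Both $\beta_1$ and $\beta_1 [X]$ belong to
the obvious $\Z$-basis of $H$, and $H$ is a direct summand of $K_0 (A)$. The
ranges of the tracial states on $K_0 (B)$ and $K_0 (B')$ are $G$ and
$\dim (X)^{-1} G$. Each contains $1$ and is invariant under multiplication by
$\sqrt{2}$. So Lemma~\ref{L:Recog} applies to both algebras.
\end{proof}

Define polynomials by $U_0 = 1$, $U_1 = x$, and
$U_{j + 1} = x U_j - U_{j - 1}$. The roots of $U_{n - 1}$ are
$2 \cos (\pi j / n)$ for $1 \leq j \leq n - 1$. For odd $n \geq 3$, set
\[
\gamma (n) = \gcd \big\{ (p - 1) / 2 \colon
     \text{$p$ is a prime dividing $n$} \big\}.
\]

\begin{lem}\label{L:Degree}
Let $n \geq 3$ be odd. Let $S$ be a square matrix over $\Q$, each of whose
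eigenvalues is a root of $U_{n - 1}$ or the square of such a root. Then the
size of $S$ is divisible by $\gamma (n)$.
\end{lem}

\begin{proof}
Let $\alpha = 2 \cos (\pi j / n)$ be a root, and set $q = n / \gcd (j, n)$.
Then $q \geq 3$. The degree over $\Q$ of $\alpha^2 = 2 + 2 \cos (2 \pi j / n)$
is $\phi (q) / 2$, where $\phi$ is Euler's function. This is divisible by
$(p - 1) / 2$ for any prime $p$ dividing $q$, and hence by $\gamma (n)$. The
degree of $\alpha$ is a multiple of that of~$\alpha^2$. So every irreducible
factor of the characteristic polynomial of $S$ has degree divisible
by~$\gamma (n)$.
\end{proof}

\begin{prp}\label{P:SU2}
Let $n \geq 3$. The category $\SU (2)_{n - 2}$ acts on a noncommutative torus
if and only if $n$ is even, or $n$ is odd and $\gamma (n)$ is a power of~$2$.
\end{prp}

\begin{proof}
The fusion ring is $\Z [x] / (U_{n - 1})$. If $n$ is even, then $0$ is a root
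of $U_{n - 1}$, so $g (\cC) = 1$. Let $n$ be odd. For each prime $p$ dividing
$n$, the root $2 \cos (2 \pi / p)$ gives a lattice of rank $(p - 1) / 2$.
Together with Lemma~\ref{L:Degree}, this shows that $g (\cC) = \gamma (n)$.
Apply Theorem~\ref{T:Main}.
\end{proof}

\begin{thm}\label{T:Index}
A number less than $4$ is the index of a conditional expectation for some
unital inclusion of simple noncommutative tori if and only if it equals
$4 \cos^2 (\pi / n)$, where $n \geq 3$ and either $n$ is even, or $n$ is odd
and $\gamma (n)$ is a power of~$2$.
\end{thm}

\begin{proof}
For such $n$, we have just seen that $g (\SU (2)_{n - 2})$ is a power of~$2$.
Apply Proposition~\ref{P:Incl} to the generating object, which has dimension
$2 \cos (\pi / n)$.

Conversely, let $B \subset A$ be such an inclusion, with index less than~$4$.
By Watatani's version~\cite{Wt} of the theorem of Jones~\cite{Jn}, the index is
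$4 \cos^2 (\pi / n)$ for some $n \geq 3$. Suppose that $n$ is odd. The
correspondences $Y = {}_B A_A$ and $\overline{Y} = {}_A A_B$ are conjugate, of
dimension $2 \cos (\pi / n)$; see \cite{Iz} and~\cite{KPW}. For
$0 \leq j \leq n - 1$, let $Y_j$ be the range of the Jones-Wenzl
projection~\cite{Wn} in the alternating product
$Y \otimes \overline{Y} \otimes Y \otimes \cdots$ of length~$j$. For
$1 \leq j \leq n - 2$, the product of $Y_j$ with the next factor is isomorphic
to $Y_{j - 1} \oplus Y_{j + 1}$. Moreover $Y_{n - 1} = 0$, because its
dimension is $U_{n - 1} (2 \cos (\pi / n)) = 0$.

Since $n - 1$ is even, we can write $U_{n - 1} (x) = V (x^2)$ for a
polynomial~$V$. Let $S$ be the endomorphism of $K_0 (B)$ induced by
$Y \otimes_A \overline{Y}$. The recursion shows that $Y_{n - 1}$ induces
$V (S)$. So $V (S) = 0$, and every eigenvalue of $S$ is the square of a root of
$U_{n - 1}$. By Lemma~\ref{L:Degree}, the number $\gamma (n)$ divides the rank
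of $K_0 (B)$, which is a power of~$2$.
\end{proof}

The excluded values of $n$ below $30$ are $7$, $11$, $13$, $19$, $23$,
and~$29$.

The dimension $d$ produced by the proof of Theorem~\ref{T:Main} is usually
large. We have not determined the least possible dimension for a given
category. In particular, outside the situation of Proposition~\ref{P:PID}, our
results do not decide which categories act on a given irrational rotation
algebra.

\end{document}
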